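# A heat flow proof of $L^2$-rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Peterson's theorem that a nonamenable II$_1$ factor which is non-prime or has property $\Gamma$ is $L^2$-rigid. The analytic part consists of differentiating one matrix coefficient along the semigroup $e^{-t\delta^*\overline\delta}$ and applying the Leibniz rule. No fractional powers of the generator or of its resolvents are used, and no dilation is constructed.

## 0. Introduction.

Property (T) for II$_1$ factors, due to Connes and Jones [CJ], says that deformations of the identity by completely positive maps converge uniformly on the unit ball. Peterson [Pe] asked this only of the deformations generated by closable derivations into multiples of the coarse correspondence, and called the resulting property $L^2$-rigidity (see 3.1). It fails for free products of diffuse algebras, and for the von Neumann algebras of finitely generated groups with positive first $L^2$-Betti number. His main theorem therefore gives primeness and absence of property $\Gamma$ for large classes of factors.

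**0.1. Theorem** (Peterson). *Every nonamenable II$_1$ factor which is non-prime or has property $\Gamma$ is $L^2$-rigid.*

This is Theorem 0.1 of [Pe]. (We use the numbering of the May 2006 version.) Nonamenability is left out of that statement, but it appears in the abstract and in Corollary 3.6 there, and it is necessary (Remark 3.6). We make no separability assumption.

The difficulty is that the domain of a derivation $\delta$ need not contain the commuting elements which the hypothesis provides. One needs a substitute for $\delta$ which is defined everywhere and retains some form of the Leibniz rule. With $\Delta=\delta^*\overline\delta$, the substitute in [Pe] is $\overline\delta(\alpha+\Delta)^{-1/2}$. Its analysis rests on the fact that $\Delta^{1/2}$ also generates a completely Dirichlet form, and on integral formulas for square roots of resolvents. Ozawa and Popa ([OP], Section 4) gave a shorter, quantitative treatment, using the same ingredients, an estimate for the carré du champ of $\Delta^{1/2}$, and the polar decomposition of $\overline\delta$. A second route is Dabrowski's dilation of the semigroup by free stochastic differential equations ([D], see also [DI]). Once this dilation is built, Popa's spectral gap method [P2] applies. A nontracial extension of the theory was recently given by Kumar and Wirth [KW].

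Our substitute for $\delta(x)$ is the path
$$s\longmapsto \sqrt2\,\overline\delta(e^{-s\Delta}x),\qquad 0<s<t,$$
regarded as a single vector in a multiple of the coarse correspondence. Its squared norm is exactly $\|x\|_2^2-\|e^{-t\Delta}x\|_2^2$. Its matrix coefficients are found, up to a small error, by one differentiation (Lemma 2.1). The resulting inequality (Lemma 2.2) replaces all of Section 2 of [Pe]. Each of the two rigidity arguments then takes a few lines.

Differentiation along a semigroup is a classical device, familiar from the work of Bakry and Émery [BE]. The closest precedent we know is Section 2 of [D]. Up to normalization and time reversal, our path is the stochastic integrand which underlies Dabrowski's dilation, and he proves a related integral formula for $e^{-t\Delta}(ab)-e^{-t\Delta}(a)e^{-t\Delta}(b)$. Our contribution is the observation that the integrand alone proves the theorem. The plan of Section 3, spectral gap followed by mixing, is Peterson's, and Lemma 1.2 is a standard argument from Popa's [P1].

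Beyond textbook material we quote only the three facts (A), (B), (C) of Section 1. The first two are the basic facts behind the definition of $L^2$-rigidity. The third is a form of Connes' characterization of amenability, on which the original proof also relies.

## 1. Preliminaries and notation.

Throughout, $(M,\tau)$ is a finite von Neumann algebra with a faithful normal tracial state, $(M)_1$ is its unit ball, and subalgebras are unital. Inner products are linear in the first variable.

A *multiple of the coarse correspondence* is an $M$-$M$ bimodule $L^2(M)\otimes L^2(M)\otimes\mathcal K$, where $\mathcal K$ is a Hilbert space and $a(\xi_1\otimes\xi_2\otimes k)b=a\xi_1\otimes\xi_2b\otimes k$. Every vector $\xi$ in such a bimodule satisfies
$$\Big\|\sum_i a_i\xi b_i\Big\|\le\Big\|\sum_i a_i\otimes b_i^{\rm op}\Big\|_{\min}\|\xi\|,\tag{1.a}$$
$$\langle a_j\xi b_j,\xi\rangle\to0\quad\text{for all nets } a_j,b_j\in(M)_1\text{ with }a_j\to0\text{ weakly}.\tag{1.b}$$
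The first is the definition of the minimal tensor norm. The second is clear when $\xi$ is a finite sum of elementary tensors, and follows in general by density.

Let $\mathcal H$ be such a bimodule. Let $\delta$ be a derivation from a weakly dense $*$-subalgebra of $M$ into $\mathcal H$. We assume that $\delta$ is closable as an operator on $L^2(M)$, and real, meaning that $\langle\delta(x),y\delta(z)\rangle=\langle\delta(z^*)y^*,\delta(x^*)\rangle$ on its domain. From now on $\delta$ denotes the closure, and
$$\Delta=\delta^*\delta,\qquad\phi_t=e^{-t\Delta},\qquad\eta_\alpha=\alpha(\alpha+\Delta)^{-1}.$$

The following facts are due to Sauvageot and to Davies and Lindsay ([S1], [S2], [DL]; see also [CiS]).

**(A)** $\mathcal D=D(\delta)\cap M$ is a $*$-algebra, and $\delta(xy)=x\delta(y)+\delta(x)y$ for $x,y\in\mathcal D$.

**(B)** Each $\phi_t$ restricts to a normal, unital, trace preserving, completely positive map on $M$.

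We use Connes' criterion [C] in the form given by Haagerup ([H], Lemma 2.2).

**(C)** If $Q$ is a nonamenable II$_1$ factor, then there are unitaries $u_1,\dots,u_n\in Q$ such that
$$\kappa:=\Big\|\frac1n\sum_{i=1}^n u_i\otimes(u_i^*)^{\rm op}\Big\|_{\min}<1.$$

We measure the deformation by
$$\ell_t(x)=\big(\|x\|_2^2-\|\phi_t(x)\|_2^2\big)^{1/2},\qquad x\in M,\ t>0.$$
Clearly $\ell_t(x^*)=\ell_t(x)\le\|x\|_2$, and $\ell_t(x)\to0$ as $t\to0$ for each $x$.

**1.1. Lemma.** *For $x\in(M)_1$ and $t>0$:*

*(i)* $\displaystyle \ell_t(x)^2=2\int_0^t\|\delta(\phi_s(x))\|^2\,ds\ \ge\ 2t\,\|\delta(\phi_t(x))\|^2$.

*(ii)* $\|x-\eta_{1/t}(x)\|_2\le\|x-\phi_t(x)\|_2\le\ell_t(x)$, *and* $\ell_t(x)^2\le3\|x-\eta_{1/t}(x)\|_2$.

*Proof.* Let $\mu$ be the spectral measure of $\Delta$ at $x$. Then
$$\ell_t(x)^2=\int(1-e^{-2t\lambda})\,d\mu(\lambda),\qquad\|\delta(\phi_s(x))\|^2=\int\lambda e^{-2s\lambda}\,d\mu(\lambda).$$
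The second quantity is nonincreasing in $s$, and integrating it gives (i). For (ii), use the inequalities $\frac r{1+r}\le1-e^{-r}\le(1-e^{-2r})^{1/2}$ and $1-e^{-2r}\le\min(1,2r)\le\frac{3r}{1+r}$ with $r=t\lambda$. $\square$

So on any subset of $(M)_1$, uniform convergence of $\eta_\alpha$ to the identity in $\|\cdot\|_2$, uniform convergence of $\phi_t$ to the identity, and uniform convergence of $\ell_t$ to $0$ are all equivalent.

**1.2. Lemma** (cf. [P1]). *If $G\subset\mathcal U(M)$ is a group and $\ell_t\le c$ on $G$, then $\ell_t\le2c$ on the unit ball of $W^*(G)$.*

*Proof.* Take the Stinespring bimodule of $\phi_{2t}$. This is a normal $M$-$M$ bimodule with a vector $\zeta$ such that $\langle x\zeta y,\zeta\rangle=\tau(\phi_{2t}(x)y)$. For $x\in M$,
$$\|x\zeta-\zeta x\|^2=2\|x\|_2^2-2\tau(\phi_{2t}(x)x^*)=2\ell_t(x)^2.$$
Let $\zeta_0$ be the element of least norm in the closed convex hull of $\{g\zeta g^*:g\in G\}$. Then $\|\zeta-\zeta_0\|\le\sqrt2\,c$. By uniqueness $\zeta_0$ commutes with $G$, and hence with $W^*(G)$. For $x$ in the unit ball of $W^*(G)$ we get $\sqrt2\,\ell_t(x)=\|[x,\zeta-\zeta_0]\|\le2\sqrt2\,c$. $\square$

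## 2. Approximation along the heat flow.

Fix $t>0$. With the pointwise actions, $L^2((0,t);\mathcal H)=\mathcal H\otimes L^2(0,t)$ is again a multiple of the coarse correspondence. For $x\in M$ put
$$\Xi_t(x)(s)=\sqrt2\,\delta(\phi_s(x)),\qquad0<s<t.$$
This is a continuous function of $s$ by the spectral theorem. By Lemma 1.1(i),
$$\Xi_t(x)\in L^2((0,t);\mathcal H),\qquad\|\Xi_t(x)\|=\ell_t(x).$$
Thus $x\mapsto\phi_t(x)\oplus\Xi_t(x)$ is isometric for $\|\cdot\|_2$. The next lemma says that this map nearly preserves matrix coefficients as well.

**2.1. Lemma.** *Let $x\in(M)_1$ and $a,b\in\mathcal D\cap(M)_1$. Put $K=\|\delta(a)\|+\|\delta(a^*)\|+\|\delta(b)\|+\|\delta(b^*)\|$. Then*
$$\big|\langle axb,x\rangle-\langle a\phi_t(x)b,\phi_t(x)\rangle-\langle a\,\Xi_t(x)\,b,\Xi_t(x)\rangle\big|\le K\sqrt{t/2}\;\ell_t(x).$$

*Proof.* Write $x_s=\phi_s(x)$ and $f(s)=\langle ax_sb,x_s\rangle$. For $s>0$ we have $x_s\in D(\Delta)\cap(M)_1$, by the spectral theorem and (B). The function $f$ is continuous on $[0,t]$ and $C^1$ on $(0,t]$. By (A), $ax_sb$ and $a^*x_sb^*$ lie in $\mathcal D$, so
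$$-f'(s)=\langle\Delta x_s,a^*x_sb^*\rangle+\langle ax_sb,\Delta x_s\rangle=\langle\delta(x_s),\delta(a^*x_sb^*)\rangle+\langle\delta(ax_sb),\delta(x_s)\rangle.$$
By the Leibniz rule,
$$\delta(ax_sb)=a\delta(x_s)b+\delta(a)x_sb+ax_s\delta(b),$$
and the last two terms have norms at most $\|\delta(a)\|$ and $\|\delta(b)\|$. The same holds with $a^*,b^*$ in place of $a,b$. Therefore
$$\big|f'(s)+2\langle a\delta(x_s)b,\delta(x_s)\rangle\big|\le K\|\delta(x_s)\|.$$
Now integrate over $(0,t)$. By the Cauchy–Schwarz inequality and Lemma 1.1(i), $\int_0^t\|\delta(x_s)\|\,ds\le\sqrt{t/2}\;\ell_t(x)$. $\square$

Smoothing $a$ and $b$ by $\phi_t$ removes all domain conditions.

**2.2. Lemma.** *For all $v,w,x\in(M)_1$,*
$$\ell_t(x)^2\le\operatorname{Re}\big\langle\phi_t(v)\,\Xi_t(x)\,\phi_t(w),\,\Xi_t(x)\big\rangle+\|vxw-x\|_2+2\ell_t(v)+2\ell_t(w).$$

*Proof.* Put $a=\phi_t(v)$, $b=\phi_t(w)$ and $L=\ell_t(v)+\ell_t(w)$. Lemma 1.1(i), applied to $v,v^*,w,w^*$, gives $K\le2L/\sqrt{2t}$. So the error in Lemma 2.1 is at most $L$. Lemma 1.1(ii) gives $\|axb-vxw\|_2\le L$. Hence
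$$\|x\|_2^2\le\operatorname{Re}\langle axb,x\rangle+\|vxw-x\|_2+L,$$
$$\operatorname{Re}\langle axb,x\rangle\le\|\phi_t(x)\|_2^2+\operatorname{Re}\langle a\,\Xi_t(x)\,b,\Xi_t(x)\rangle+L.$$
Adding these proves the lemma. $\square$

## 3. $L^2$-rigidity.

**3.1. Definition** ([Pe]). A finite von Neumann algebra $N$ with a given trace is *$L^2$-rigid* if the following holds. For every trace preserving inclusion $N\subset M$, and every densely defined real closable derivation on $M$ with values in $(L^2(M)\otimes L^2(M))^{\oplus\infty}$, we have
$$\sup_{x\in(N)_1}\|x-\eta_\alpha(x)\|_2\to0\quad\text{as }\alpha\to\infty.$$

By Lemma 1.1(ii), this amounts to uniform convergence of $\ell_t$ to $0$ on $(N)_1$. We bound the inner product in Lemma 2.2 in two ways, first by (1.a) and then by (1.b).

**3.2. Proposition.** *Let $Q\subset M$ be a nonamenable subfactor. There are numbers $\varepsilon_t\ge0$, tending to $0$ as $t\to0$, with the following property. If $(x_j)$ is a net in $(M)_1$ and $\|[q,x_j]\|_2\to0$ for all $q\in Q$, then*
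$$\limsup_j\ell_t(x_j)\le\varepsilon_t\qquad\text{for all }t>0.$$

*Proof.* Take $u_1,\dots,u_n$ and $\kappa$ from (C). The map $\phi_t\otimes\phi_t^{\rm op}$ is unital and completely positive on $M\otimes_{\min}M^{\rm op}$, so
$$\Big\|\frac1n\sum_i\phi_t(u_i)\otimes\phi_t(u_i^*)^{\rm op}\Big\|_{\min}\le\kappa.$$
Apply Lemma 2.2 with $v=u_i$ and $w=u_i^*$, and average over $i$. By (1.a), every $x\in(M)_1$ satisfies
$$\ell_t(x)^2\le\kappa\,\ell_t(x)^2+\max_i\|[u_i,x]\|_2+4\max_i\ell_t(u_i).$$
So we may take $\varepsilon_t=2(1-\kappa)^{-1/2}\max_i\ell_t(u_i)^{1/2}$. $\square$

**3.3. Proposition.** *Let $x\in(M)_1$, and let $(v_j)$, $(w_j)$ be nets in $(M)_1$ such that $v_j\to0$ weakly and $\|v_jxw_j-x\|_2\to0$. Then for all $t>0$,*
$$\ell_t(x)^2\le2\limsup_j\big(\ell_t(v_j)+\ell_t(w_j)\big).$$

*Proof.* Since $\phi_t$ is normal, $\phi_t(v_j)\to0$ weakly. Apply Lemma 2.2 to $v_j,w_j,x$. The inner product tends to $0$ by (1.b). $\square$

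**3.4. Proof of Theorem 0.1.** Let $N\subset M$ and $\delta$ be as in Definition 3.1.

*Suppose $N$ has property $\Gamma$.* Then there is a net of unitaries $v_j\in N$ with $\tau(v_j)=0$ and $\|[x,v_j]\|_2\to0$ for all $x\in N$. Any weak cluster point of this net is central in $N$ and has trace zero, so $v_j\to0$ weakly. Proposition 3.2 with $Q=N$ gives $\limsup_j\ell_t(v_j)\le\varepsilon_t$. Proposition 3.3 with $w_j=v_j^*$ then gives $\ell_t(x)^2\le4\varepsilon_t$ for every $x\in(N)_1$.

*Suppose $N=Q\,\overline\otimes\,B$ with $Q$ and $B$ II$_1$ factors.* One of the two is nonamenable, say $Q$. Proposition 3.2, applied to constant nets, gives $\ell_t\le\varepsilon_t$ on $(B)_1$. Choose a Haar unitary $h\in B$, so that $h^j\to0$ weakly. Let $x\in\mathcal U(N)$ normalize $B$. Then $v_j=h^j$ and $w_j=x^*h^{-j}x$ lie in $(B)_1$, and $v_jxw_j=x$. By Proposition 3.3, $\ell_t(x)^2\le4\varepsilon_t$. The normalizer of $B$ in $N$ is a group containing $\mathcal U(Q)$ and $\mathcal U(B)$, so it generates $N$. By Lemma 1.2, $\ell_t\le4\varepsilon_t^{1/2}$ on $(N)_1$.

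In both cases Lemma 1.1(ii) yields
$$\sup_{x\in(N)_1}\|x-\eta_\alpha(x)\|_2\le4\,\varepsilon_{1/\alpha}^{1/2}\longrightarrow0\qquad\text{as }\alpha\to\infty.\qquad\square$$

The same two propositions give Theorems 3.3 and 3.5 of [Pe], from which the primeness results in Section 3 of that paper are deduced. For a free ultrafilter $\omega$ on $\mathbb N$, let the deformation act on $M^\omega$ coordinatewise, and put $\ell_t((x_n)_n)=\lim_\omega\ell_t(x_n)$. Lemma 1.1(ii) passes to the limit along $\omega$.

**3.5. Corollary.** *(i) If $Q\subset M$ is a nonamenable subfactor, then $\{\eta_\alpha\}$ converges uniformly on $(Q'\cap M^\omega)_1$.*

*(ii) If $B\subset M^\omega$ is a diffuse von Neumann subalgebra and $\{\eta_\alpha\}$ converges uniformly on $(B)_1$, then it converges uniformly on the unit ball of $W^*(M\cap\mathcal N_{M^\omega}(B))$.*

*Proof.* (i) Take the limit along $\omega$ in the last displayed inequality of the proof of Proposition 3.2.

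(ii) Fix $t$, put $c_t=\sup_{(B)_1}\ell_t$, and let $x\in\mathcal U(M)$ normalize $B$. Let $F\subset M$ be finite and $\varepsilon>0$. A high power $v$ of a Haar unitary in $B$ satisfies $|\tau(vy)|<\varepsilon$ for all $y\in F$. Represent $v$ by unitaries $v_n\in M$. Since $x^*v^*x\in B$, there is an $n$ such that
$$|\tau(v_ny)|<\varepsilon\ \ (y\in F),\qquad\ell_t(v_n)<c_t+\varepsilon,\qquad\ell_t(x^*v_n^*x)<c_t+\varepsilon.$$
Choose one such pair $v_n$, $x^*v_n^*x$ for each $(F,\varepsilon)$. This produces nets to which Proposition 3.3 applies, so $\ell_t(x)^2\le4c_t$. Since $c_t\to0$, Lemma 1.2 finishes the proof. $\square$

**3.6. Remark.** The hyperfinite factor $L(S_\infty)$ is non-prime and has property $\Gamma$, but it is not $L^2$-rigid. Let $\xi_n\in\ell^2(S_\infty)$ be the normalized indicator function of $S_n$. Then $b(g)=(\lambda(g)\xi_n-\xi_n)_{n\ge1}$ is a cocycle, and $\|b(g)\|^2=2\,\#\{n:g\notin S_n\}$ is finite and unbounded. The derivation $u_g\mapsto b(g)\otimes u_g$ is real and closable, and takes values in a multiple of the coarse correspondence. Its semigroup is $\phi_t(u_g)=e^{-t\|b(g)\|^2}u_g$, which does not converge uniformly on the unitaries $u_g$. So nonamenability cannot be dropped from Theorem 0.1.

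## References

[BE] D. Bakry, M. Émery: *Diffusions hypercontractives*, Séminaire de probabilités XIX, Lecture Notes in Math. **1123** (1985), 177–206.

[CiS] F. Cipriani, J.-L. Sauvageot: *Derivations as square roots of Dirichlet forms*, J. Funct. Anal. **201** (2003), 78–120.

[C] A. Connes: *Classification of injective factors*, Ann. of Math. **104** (1976), 73–115.

[CJ] A. Connes, V.F.R. Jones: *Property (T) for von Neumann algebras*, Bull. London Math. Soc. **17** (1985), 57–62.

[D] Y. Dabrowski: *A non-commutative path space approach to stationary free stochastic differential equations*, arXiv:1006.4351.

[DI] Y. Dabrowski, A. Ioana: *Unbounded derivations, free dilations and indecomposability results for II$_1$ factors*, Trans. Amer. Math. Soc. **368** (2016), 4525–4560.

[DL] E.B. Davies, J.M. Lindsay: *Non-commutative symmetric Markov semigroups*, Math. Z. **210** (1992), 379–411.

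[H] U. Haagerup: *Injectivity and decomposition of completely bounded maps*, Lecture Notes in Math. **1132** (1985), 170–222.

[KW] M. Kumar, M. Wirth: *Coarse rigidity in von Neumann algebras via derivations*, arXiv:2609.26496.

[OP] N. Ozawa, S. Popa: *On a class of II$_1$ factors with at most one Cartan subalgebra II*, Amer. J. Math. **132** (2010), 841–866.

[Pe] J. Peterson: *$L^2$-rigidity in von Neumann algebras*, arXiv:math/0605033; Invent. Math. **175** (2009), 417–433.

[P1] S. Popa: *Correspondences*, INCREST preprint, 1986.

[P2] S. Popa: *On the superrigidity of malleable actions with spectral gap*, J. Amer. Math. Soc. **21** (2008), 981–1000.

[S1] J.-L. Sauvageot: *Tangent bimodule and locality for dissipative operators on $C^*$-algebras*, Lecture Notes in Math. **1396** (1989), 322–338.

[S2] J.-L. Sauvageot: *Quantum Dirichlet forms, differential calculus and semigroups*, Lecture Notes in Math. **1442** (1990), 334–346.
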